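\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}

\title{A short proof of the effective positivity of Hodge bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

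\begin{abstract}
We give a short proof of the theorem of Codogni, Patakfalvi and Tasin on the nefness, bigness and ampleness of the Hodge bundles of a stable family. One degree estimate on curves is applied twice: to a semi-resolution of the relative pluricanonical map, and to a log resolution of a pluricanonical divisor. The argument uses no fiber powers, cyclic covers or variations of Hodge structure. It also shows that the $q$-th Hodge bundle is itself big, respectively ample, under the hypotheses for which their theorem asserts this of its determinant.
\end{abstract}

\maketitle

\section{Introduction}

\begin{center}
\emph{Throughout, the ground field is algebraically closed of characteristic zero.}
\end{center}

\subsection{Motivation}
The $q$-th Hodge bundle of a stable family $f\colon (X,\D)\to B$ is
\[
\E_q=f_*\O_X\big(qK_{X/B}+\lfloor q\D\rfloor\big).
\]
Its positivity for sufficiently divisible $q$ underlies the projectivity of the moduli space of stable pairs \cite{Fuj18,KP17}. Codogni, Patakfalvi and Tasin \cite{CPT25} proved positivity for prescribed values of $q$, and deduced uniform bounds for Chow--Mumford volumes and for automorphism groups of fibrations.

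A prescribed $q$ is harder for two reasons. The sheaf being pushed forward need not be invertible, and its sections may all vanish along a component of $X$ or of its double locus. Moreover, these sections need not embed the fibers, so it is not clear why they detect the variation of the family. This note deals with both difficulties by a short argument.

\subsection{Effective positivity of Hodge bundles}
The following statement contains \cite[Theorem 1.1]{CPT25}. The terminology is recalled in Section~\ref{S:notation}.

\begin{theorem}\label{thm:main}
Let $f\colon (X,\D)\to B$ be a stable family, with $B$ a normal projective variety, and let $q\geq 1$ be an integer.
\begin{enumerate}
\item {\scshape [Nefness]} (Corollary~\ref{cor:nef}) The sheaf $\E_q$ is nef in each of the following cases:
\begin{itemize}
\item $\dim B=1$;
\item $q\D$ is integral;
\item for every morphism $T\to B$ from a smooth projective curve, the pull-back of $\E_q$ is isomorphic to the $q$-th Hodge bundle of $(X_T,\D_T)\to T$.
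\end{itemize}
\end{enumerate}
Suppose now that $q\geq 2$, that $q\D$ is integral and that $\E_q\neq 0$.
\begin{enumerate}
\setcounter{enumi}{1}
\item {\scshape [Bigness]} (Theorem~\ref{thm:big}) If some fiber is klt and $f$ has maximal variation, then $\E_q$, $\det\E_q$ and $\E_{2q}$ are big.
\item {\scshape [Ampleness]} (Theorem~\ref{thm:ample}) If every fiber is klt and is isomorphic, as a pair, to only finitely many fibers, then $\E_q$ and $\det \E_q$ are ample.
\end{enumerate}
\end{theorem}

In \cite{CPT25}, the conclusions of (2) and (3) about $\E_q$ itself are obtained when $B$ is a curve. Here they hold over any base with no extra work.

\subsubsection{Methods of proof}
Let $g\colon (Y,\Gamma)\to T$ be a morphism from an slc pair onto a curve. Koll\'ar vanishing and Serre duality show that, if $N-K_{Y/T}-\Gamma-g^*A$ is semiample, then every line bundle quotient of $g_*\O_Y(N)$ has degree at least $\deg A$ (Lemma~\ref{lem:degree}). Since stable families are preserved by base change, such estimates bound the smallest slope $\mu_-(\E_q)$. We make two choices of $Y$ and $N$.

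For nefness, we delete the relative base locus from $X$ and compactify what remains over $\P(\E_q)$. This one operation discards the components on which all sections vanish, separates the nodes along which they all vanish, and resolves the pluricanonical map. An explicit rounding then gives $N$, and the estimate reads
\[
\mu_-(\E_q)\geq \tfrac{q-1}{q}\,\mu_-(\E_q).
\]

For strict positivity, a line subbundle of $\E_m$ defines a divisor on $X$ itself. A log resolution of this divisor gives
\[
\mu_-(\E_q)\geq c\,\deg\E_m/\rk\E_m ,
\]
where $c>0$ depends only on $q$, $m$ and log canonical thresholds on the fibers. Over a higher dimensional base, this is a lower bound for the Seshadri constants of $\O_{\P(\E_q)}(1)$, and both (2) and (3) follow from it.

In \cite[Section 3.4]{CPT25}, nefness is reduced to Fujino's semipositivity theorem by a double cover, a sequence of birational modifications and a cyclic cover. Strict positivity is then obtained in \cite[Sections 4--7]{CPT25} from fiber powers, the Berman--Gibbs--Viehweg divisor, Nadel vanishing for Weil divisors, two further positivity theorems for direct images, and the duality between movable curves and pseudoeffective divisors. None of these steps is needed here, and no result of \cite{CPT25} is used.

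The results we quote are stated in Section~\ref{S:quoted}. Semi-resolution, Koll\'ar's flatness criteria and the bigness of $\det\E_m$ for some unspecified $m$ are also inputs of \cite{CPT25}. Our only Hodge-theoretic input is Fujino's torsion-free theorem. Nakamaye's theorem is used once, in the proof of (2).

\subsubsection{Earlier work}
Deducing semipositivity from vanishing is an idea of Koll\'ar \cite{Kol86}; see \cite[Section 2]{VZ01} for the use of covers of the base curve. The self-improving factor $\frac{q-1}{q}$ goes back to Viehweg \cite{Vie83}, and Popa and Schnell \cite{PS14} combined it with vanishing theorems. The closest predecessor of Section~\ref{S:nef} is \cite[Theorem 1.2]{Fuj20}. There Fujino proves nefness from vanishing and fiber powers, assuming that $q(K_{X/T}+\D)$ is Cartier and relatively free. The idea of separating the nodes that lie in the base locus comes from \cite[Section 3.4]{CPT25}.

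Comparing two Hodge bundles through log canonical thresholds is due to Esnault and Viehweg \cite{EV90,EV91}, and it is also the strategy of \cite[Section 6]{CPT25}. Divisors coming from subbundles of large slope are used for Fano families in \cite{XZ20}. The link between Seshadri constants and bigness of vector bundles is studied in \cite{FM21}. More recently, Jiang \cite{Jia26} proved weak positivity statements for Cartier multiples in klt families, using fiber powers. Fu and Xiao \cite{FX26} gave analytic proofs of related results for smooth total spaces, also without fiber powers or cyclic covers.

\section{Notation and preliminary results}\label{S:notation}

\textbf{Pairs.} We follow \cite{Kol13}. A demi-normal scheme may be reducible or disconnected. No component of a divisor on it is allowed to lie in the singular locus, and we choose canonical divisors accordingly. The \emph{strata} of an slc pair are its irreducible components and the images of the lc centers of its normalization, with the conductor included in the boundary.

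\medskip

\textbf{Stable families.} A \emph{stable family} $f\colon (X,\D)\to B$ over a normal variety is a flat projective morphism with connected demi-normal fibers, together with an effective $\Q$-divisor $\D$, subject to three conditions. The support of $\D$ avoids the generic points and the singular codimension one points of the fibers; the divisor
\[
L:=K_{X/B}+\D
\]
is $\Q$-Cartier and $f$-ample; and every fiber $(X_b,\D_b)$ is slc. Stable families are preserved by base change \cite[Definition--Theorem 4.7]{Kol23}. The family has \emph{maximal variation} if its moduli map is generically finite. We put $\cL_q=\O_X(qK_{X/B}+\lfloor q\D\rfloor)$, so that $\E_q=f_*\cL_q$.

We use two standard consequences of inversion of adjunction. The points of $B$ with klt fiber form an open set $B_{\mathrm{klt}}$. If $B$ is regular of dimension one, then $(X,\D+X_b)$ is slc for every closed point $b$ \cite[Section 2.1]{Kol23}; hence $(X,\D)$ is slc and all its strata dominate $B$.

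\medskip

\textbf{Positivity and slopes.} A coherent sheaf on $B$ is \emph{nef} if every invertible quotient of its pull-back to a smooth projective curve has non-negative degree. For a vector bundle $\V\neq0$, we write $\pi\colon\P(\V)\to B$ for the bundle of rank one quotients, and $\xi$ for the tautological class. The bundle $\V$ is \emph{ample} if $\xi$ is ample. It is \emph{big} if $\Sym^a\V\otimes\O_B(-H)$ is generically globally generated for some $a>0$ and some ample Cartier divisor $H$.

On a smooth projective curve $T$, set
\[
\mu_-(\V)=\inf\ \deg Q/\deg\tau,
\]
where $\tau\colon T'\to T$ runs over finite covers by smooth curves, and $Q$ over line bundle quotients of $\tau^*\V$. Thus, for a $\Q$-divisor $A$ on $T$, the class $\xi-\pi^*A$ is nef if and only if $\deg A\leq\mu_-(\V)$, and it is ample if the inequality is strict. In particular $\mu_-(\V)$ is finite, and
\begin{equation}\label{eq:slope}
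\mu_-(\tau^*\V)=\deg\tau\cdot\mu_-(\V),\qquad \mu_-(\V)\leq \deg\V/\rk\V .
\end{equation}
The equality holds because nefness can be tested on a finite cover. The inequality holds because a nef class has non-negative top self-intersection.

\subsection{Quoted results}\label{S:quoted}

\begin{theorem}[{Torsion-freeness, \cite[Theorem 1.12]{Fuj14}}]\label{thm:tf}
Let $(Z,\Gamma)$ be an slc pair and $h\colon Z\to C$ a projective morphism onto a variety. Let $N$ be a $\Q$-Cartier $\Z$-divisor with $N-K_Z-\Gamma$ semiample over $C$. Then, for all $i$, each associated point of $R^ih_*\O_Z(N)$ is the generic point of the image of a stratum.
\end{theorem}

\begin{theorem}[{Semi-resolution, \cite[Theorem 16]{Kol08}, \cite[Section 10.4]{Kol13}}]\label{thm:res}
Let $W$ be a reduced equidimensional projective scheme, and $U\subset W$ a dense open set with only smooth and double normal crossing points. There is a projective birational morphism $Y\to W$, an isomorphism over $U$, such that $\Sing Y$ is the closure of $\Sing U$ and $S=Y\setminus U$ is a divisor of the following form.
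\begin{itemize}
\item At smooth points of $Y$, the divisor $S$ has normal crossings.
\item At singular points, $Y$ is formally $(x_1x_2=0)$ or $(x_1^2=x_2^2x_3)$, and $S$ is the zero set of a product of coordinates $x_j$ with $j\geq3$.
\end{itemize}
\end{theorem}

To obtain this form, apply the cited theorem to the blow-up of $W\setminus U$ and its exceptional divisor. The local models show that $Y$ is Gorenstein. They also show that a $\Q$-divisor $\Gamma$ supported on $S$ is $\Q$-Cartier if and only if
\begin{equation}\label{eq:match}
\text{in each chart $(x_1x_2=0)$, the two branches of each $(x_j=0)$ have equal coefficients.}
\end{equation}
If moreover $0\leq\Gamma\leq S$, then $(Y,\Gamma)$ is slc, because its normalization is a normal crossing pair.

\begin{theorem}[Flatness criteria]\label{thm:flat}\leavevmode
\begin{enumerate}
\item \cite[Lemma 15 and Proposition 16]{Kol18} Let $X\to B$ be of finite type and pure relative dimension, with $B$ reduced. Let $j\colon X^\circ\hookrightarrow X$ be an open set whose complement has codimension at least two in every fiber, and let $\mathcal F$ be a coherent sheaf on $X^\circ$, flat over $B$. Suppose that, after every base change to the spectrum $T$ of a DVR, $j_{T*}\mathcal F_T$ has depth at least three at the points of the closed fiber outside $X^\circ_T$. Then $j_*\mathcal F$ is flat over $B$ and commutes with base change.
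\item \cite[Theorem 7.20]{Kol13} Let $N$ be a $\Q$-Cartier $\Z$-divisor on an slc pair. Then $\O(N)$ has depth at least three at every point of codimension at least three which is not the generic point of a stratum.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Non-effective bigness, \cite[Theorem 7.1]{KP17}}]\label{thm:KP}
For a stable family of maximal variation over a smooth projective variety, $\det\E_m$ is big for all sufficiently divisible $m$.
\end{theorem}

\begin{theorem}[Local positivity of nef divisors]\label{thm:local}
Let $\xi$ be a nef Cartier divisor on an irreducible projective variety, and let $x$ be a closed point. Each of the following conditions implies the next.
\begin{enumerate}
\item For some $\delta>0$, we have $\xi\cdot C\geq\delta\mult_xC$ for all irreducible curves $C\ni x$.
\item We have $\xi^{\dim V}\cdot V>0$ for all irreducible subvarieties $V\ni x$.
\item For every ample $G$ and all small rational $\eta>0$, the point $x$ is not in the stable base locus of $\xi-\eta G$.
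\end{enumerate}
\end{theorem}

The first implication is \cite[Propositions 5.1.5 and 5.1.9]{Laz04}. The second is Nakamaye's theorem \cite{Nak00}, in the form \cite[Theorem 1.4]{Bir17} which allows singularities.

\section{Base change and a degree estimate}

In case (2) below, flatness is obtained as in \cite[Section 3.1]{CPT25}, and torsion-freeness is used as in \cite[Theorem 3.1]{Jia26}.

\begin{proposition}[Base change]\label{prop:bc}
Let $f\colon(X,\D)\to B$ be a stable family and $\tau\colon B'\to B$ a morphism of normal varieties. Assume that
\begin{enumerate}
\item $\tau$ is a finite cover of smooth curves, or
\item $q\D$ is integral.
\end{enumerate}
Then $\E_q$ is locally free, and $\tau^*\E_q$ is the $q$-th Hodge bundle of the family over $B'$.
\end{proposition}

\begin{proof}
(1) The sheaf $\E_q$ is torsion-free, hence locally free. The morphism $X_{B'}\to X$ is flat. It is \'etale over the generic points of $\Supp\D$, so pull-back commutes with rounding down $q\D$. Hence $\cL_q$ commutes with this base change, and so does $\E_q$ by flatness of $\tau$.

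(2) The sheaf $\cL_q=\O_X(qL)$ is the push-forward of a line bundle on an open set $X^\circ$ as in Theorem~\ref{thm:flat}(1); see \cite[Definition 14]{Kol18}. Over a DVR, $qL$ is a $\Q$-Cartier $\Z$-divisor and the closed fiber contains no stratum. So the two parts of Theorem~\ref{thm:flat} show that $\cL_q$ is flat over $B$ and commutes with base change.

Suppose that $B$ is a smooth curve. Since $(q-1)L$ is $f$-semiample and all strata dominate $B$, the sheaf $R^1f_*\cL_q$ is torsion-free by Theorem~\ref{thm:tf}. Therefore $h^0(X_b,\cL_q|_{X_b})=\rk\E_q$ for all $b$. For general $B$, it follows that $h^0(X_b,\cL_q|_{X_b})$ is constant along every curve, hence constant. Grauert's theorem concludes the proof.
\end{proof}

The next lemma is Serre dual to Koll\'ar vanishing. For Cartier divisors on slc pairs, that vanishing is \cite[Theorem 3.1]{Fuj20}. We need Weil divisors, so we include the standard deduction from torsion-freeness by means of a cone.

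\begin{lemma}[Degree estimate]\label{lem:degree}
Let $g\colon (Y,\Gamma)\to T$ be a morphism from a projective slc pair onto a smooth curve. Let $N$ be a $\Q$-Cartier $\Z$-divisor on $Y$ and $A$ a $\Q$-divisor on $T$ such that
\[
N-K_{Y/T}-\Gamma-g^*A
\]
is semiample. If a line bundle $Q$ receives a non-zero map from $g_*\O_Y(N)$, then $\deg Q\geq\deg A$.
\end{lemma}

\begin{proof}
Suppose that $\deg Q<\deg A$. Write $A-Q\sim_\Q\delta H$, with $H$ a very ample divisor and $0<\delta<1$ rational. Put $N'=N+g^*(K_T-Q)$ and $\mathcal G=g_*\O_Y(N')$. By Serre duality, $\Hom(g_*\O_Y(N),Q)$ is dual to $H^1(T,\mathcal G)$. We show that this group is zero.

Consider the total space and the cone
\[
p\colon Z=\Spec_Y\bigoplus_{k\geq0}\O_Y(kg^*H)\to Y,\qquad C=\Spec\bigoplus_{k\geq0}H^0(T,kH).
\]
The natural map $Z\to C$ is projective, and the preimage of the vertex is the zero section $Z_0$. Put $\Gamma_Z=p^*\Gamma+(1-\delta)Z_0$. The pair $(Z,\Gamma_Z)$ is slc and has no stratum in $Z_0$. Since $K_Z+Z_0\sim p^*K_Y$ and $Z_0\sim-p^*g^*H$, the divisor
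\[
p^*N'-K_Z-\Gamma_Z\sim_\Q p^*(N-K_{Y/T}-\Gamma-g^*A)
\]
is semiample. By Theorem~\ref{thm:tf}, the vertex is not an associated point of the module
\[
H^1(Z,p^*N')=\bigoplus_{k\geq0}H^1(Y,N'+kg^*H).
\]
By the Leray spectral sequence, $\bigoplus_{k\geq0}H^1(T,\mathcal G(kH))$ is a graded submodule. It is finite dimensional by Serre vanishing, so it is supported at the vertex. Hence it is zero.
\end{proof}

\section{Semipositivity of Hodge bundles}\label{S:nef}

We first write an arbitrary Hodge bundle over a curve in the form required by Lemma~\ref{lem:degree}. The divisor $q\D$ need not be integral.

\begin{proposition}[Adjoint form of a Hodge bundle]\label{prop:model}
Let $f\colon(X,\D)\to T$ be a stable family over a smooth projective curve, and let $q\geq1$ be such that $\E_q\neq0$. There are a projective slc pair $(Y,\Gamma)$, a morphism $\phi\colon Y\to\P(\E_q)$ and a $\Q$-Cartier $\Z$-divisor $N$ on $Y$ such that, with $g=\pi\circ\phi$,
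\[
N\sim_\Q K_{Y/T}+\Gamma+\tfrac{q-1}{q}\,\phi^*\xi\qquad\text{and}\qquad g_*\O_Y(N)\cong\E_q.
\]
\end{proposition}

\begin{proof}
We regard local sections of $\E_q$ as rational relative $q$-canonical forms on $X$.

\emph{Step 1: the variety $Y$.} Let $U\subset X\setminus\Supp\D$ be the open set where $X$ is smooth or double normal crossing and $f^*\E_q\to\cL_q$ is surjective. It is non-empty. It misses exactly those components of $X$ on which all local sections of $\E_q$ vanish. The invertible quotient $\cL_q|_U=\omega_{U/T}^{\otimes q}$ defines a morphism $U\to\P(\E_q)$. Apply Theorem~\ref{thm:res} to the closure of its graph in $X\times\P(\E_q)$. We get $Y\supset U$, with morphisms $Y\to X$ and $\phi\colon Y\to\P(\E_q)$. Let $S_i$ be the components of $S=Y\setminus U$.

The line bundles $\phi^*\O(1)$ and $\omega_{Y/T}^{\otimes q}$ are identified on $U$. Hence
\[
\phi^*\O(1)=\omega_{Y/T}^{\otimes q}(-R)
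\]
for a Cartier divisor $R=\sum r_iS_i$. As $g^*\E_q$ generates $\phi^*\O(1)$, the integer $r_i$ is the least order along $S_i$ of a local section of $\E_q$, viewed as a rational section of $\omega_{Y/T}^{\otimes q}$. Since $(X,\D)$ is slc, these forms have poles of order at most $q$ along every divisor over $X$. Thus $r_i\geq-q$.

\emph{Step 2: the divisors $\Gamma$ and $N$.} Set
\[
a_i=\max\{0,\lceil r_i/q\rceil\},\qquad G=\sum a_iS_i,\qquad \Gamma=G-\tfrac1qR,\qquad N=qK_{Y/T}-R+G.
\]
The divisor $R$ satisfies \eqref{eq:match} and $a_i$ depends only on $r_i$, so $G$ is $\Q$-Cartier. The coefficients of $\Gamma$ lie in $[0,1]$ because $r_i\geq-q$. Hence $(Y,\Gamma)$ is slc, and
\[
N-K_{Y/T}-\Gamma=\tfrac{q-1}{q}(qK_{Y/T}-R)\sim_\Q\tfrac{q-1}{q}\,\phi^*\xi .
\]

\emph{Step 3: the direct image.} Since $G\geq0$, restriction of forms to $U$ gives an injection $\E_q\to g_*\O_Y(N)$. Conversely, let $s$ be a section of $g_*\O_Y(N)$ over an open subset of $T$; we work over that subset. The form $s$ is regular on $U$. As $a_i\leq\max\{0,r_i\}$, its order along $S_i$ is at least
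\begin{equation}\label{eq:order}
r_i-a_i\geq\min\{0,r_i\}.
\end{equation}
Extend $s$ by zero on the components of $X$ that miss $U$. Since $\cL_q$ is $S_2$, it remains to check that $s\in\cL_{q,x}$ for every codimension one point $x\in X\setminus U$.

A branch of $X$ at $x$, that is, a point of the normalization over $x$, either lies on a component that misses $U$ or corresponds to some $S_i$. So \eqref{eq:order} shows that, on each branch, $s$ is regular or has a pole no worse than that of some local section of $\E_q$. If $X$ is smooth at $x$, this gives $s\in\cL_{q,x}$.

Otherwise $x$ is a node. Then $x\notin\Supp\D$, so $x\notin U$ means that all local sections of $\E_q$ lie in $\mathfrak m_x\,\omega_{X/T,x}^{\otimes q}$. The ideal $\mathfrak m_x$ is the conductor, and a generator of $\omega_{X/T,x}$ has a simple pole on each branch. Therefore $\mathfrak m_x\,\omega_{X/T,x}^{\otimes q}$ consists of all forms with poles of order at most $q-1$ on the branches, with no gluing condition. Hence it contains $s$.
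\end{proof}

\begin{theorem}[Semipositivity over a curve]\label{thm:nef}
For a stable family over a smooth projective curve $T$, the bundle $\E_q$ is nef for every $q\geq1$, and the divisor $L$ is nef.
\end{theorem}

\begin{proof}
We may assume that $\E_q\neq0$. Take $(Y,\Gamma)$ and $N$ from Proposition~\ref{prop:model}. If $A$ is a $\Q$-divisor on $T$ with $\deg A<\mu_-(\E_q)$, then $\xi-\pi^*A$ is ample, so
\[
N-K_{Y/T}-\Gamma-\tfrac{q-1}{q}\,g^*A\sim_\Q\tfrac{q-1}{q}\,\phi^*(\xi-\pi^*A)
\]
is semiample. Apply Lemma~\ref{lem:degree} and let $\deg A$ tend to $\mu_-(\E_q)$. We find that every line bundle quotient of $\E_q$ has degree at least $\frac{q-1}{q}\mu_-(\E_q)$.

The same holds for the family over any finite cover of $T$. By Proposition~\ref{prop:bc}(1) and \eqref{eq:slope}, we obtain $\mu_-(\E_q)\geq\frac{q-1}{q}\mu_-(\E_q)$. That is, $\mu_-(\E_q)\geq0$.

Finally, $\O_X(mL)$ is an invertible quotient of $f^*\E_m$ for sufficiently divisible $m$, so $L$ is nef.
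\end{proof}

\begin{corollary}[Semipositivity over any base]\label{cor:nef}
Part (1) of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
The first case is Theorem~\ref{thm:nef}. The third follows because nefness is tested on curves. The second is a special case of the third, by Proposition~\ref{prop:bc}(2).
\end{proof}

\section{Lower bound on the smallest slope}

\begin{theorem}[Comparison of two Hodge bundles]\label{thm:slope}
Let $f\colon(X,\D)\to T$ be a stable family over a smooth projective curve. Let $q,m$ be positive integers such that $q\D$ is integral, $mL$ is Cartier, and $\E_q$ and $\E_m$ are non-zero. Let $0<c<(q-1)/m$ be rational. Assume that, for all but finitely many $t\in T$, the pair $(X_t,\D_t+cD_t)$ is klt for every $D_t\in\big|mL|_{X_t}\big|$. Then
\[
\mu_-(\E_q)\geq c\,\frac{\deg\E_m}{\rk\E_m}.
\]
\end{theorem}

\begin{proof}
Let $Q$ be a line bundle quotient of $\E_q$, and $\O_T(A)$ a line subbundle of $\E_m$. We claim that
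\begin{equation}\label{eq:QA}
\deg Q\geq c\deg A.
\end{equation}

The variety $X$ is normal, because the general fiber is normal and all fibers are reduced. The subbundle defines an effective divisor $D\sim mL-f^*A$. Let $\rho\colon Y\to X$ be a log resolution of $(X,\D+D)$, put $g=f\circ\rho$, and define $\Theta$, $N$ and $\Gamma$ by
\[
K_Y+\Theta=\rho^*(K_X+\D+cD),\qquad N=\lceil q\rho^*L-\Theta\rceil=q\rho^*L-\Theta+\Gamma .
\]
Since $qL$ is integral, $\Gamma$ has simple normal crossing support. Its coefficients lie in $[0,1)$. For a point $t\in T$ and a rational number $\delta>0$, we have
\[
N-K_{Y/T}-\Gamma-g^*(cA-\delta t)\sim_\Q\rho^*\big((q-1-cm)L+\delta X_t\big).
\]
The divisor $L$ is $f$-ample, and it is nef by Theorem~\ref{thm:nef}. So the right hand side is the pull-back of an ample $\Q$-divisor, and in particular it is semiample.

Next, $\rho_*N=\lceil qL-\D-cD\rceil\leq qL$, which gives $g_*\O_Y(N)\subset\E_q$. By the klt assumption, the horizontal coefficients of $\Theta$ are less than one. Thus $N\geq\lfloor q\rho^*L\rfloor$ over a dense open subset of $T$, and there the inclusion is an equality. Hence the composite $g_*\O_Y(N)\to\E_q\to Q$ is non-zero. Lemma~\ref{lem:degree} gives $\deg Q\geq c\deg A-\delta$, and \eqref{eq:QA} follows.

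The hypotheses persist on finite covers of $T$, and any two covers are dominated by a third. Line subbundles of $\E_m$ are dual to line bundle quotients of $\E_m^\vee$. So Proposition~\ref{prop:bc}, \eqref{eq:QA} and \eqref{eq:slope} give
\[
\mu_-(\E_q)\geq-c\,\mu_-(\E_m^\vee)\geq c\,\deg\E_m/\rk\E_m.\qedhere
\]
\end{proof}

\section{Bigness and ampleness of Hodge bundles}

In this section $f\colon(X,\D)\to B$ is a stable family over a normal projective variety. We fix $q\geq2$ such that $q\D$ is integral and $\E_q\neq0$. By Proposition~\ref{prop:bc} and Corollary~\ref{cor:nef}, $\E_q$ is a nef vector bundle which commutes with base change. Hence, on $\P(\E_q)$, the class $\xi$ is nef and $\xi+\pi^*H$ is ample for every ample $\Q$-divisor $H$ on $B$.

\begin{proposition}[Positivity over an open set]\label{prop:open}
Assume that some fiber is klt and that $f$ has maximal variation. There is a dense open set $B^\circ\subset B$ such that $\xi^{\dim V}\cdot V>0$ for every irreducible subvariety $V\subset\P(\E_q)$ meeting $\pi^{-1}(B^\circ)$.
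\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:KP} on a resolution of $B$. By Proposition~\ref{prop:bc}, we get $m$ such that $mL$ is Cartier, $\E_m\neq0$ and $\lambda=\det\E_m$ is big.

The pairs $(b,D)$ with $b\in B_{\mathrm{klt}}$ and $D\in\big|mL|_{X_b}\big|$ are parametrized by a projective bundle over $B_{\mathrm{klt}}$. By generic smoothness and Noetherian induction, this bundle has a finite stratification with a simultaneous log resolution over each piece. So the log canonical threshold of $D$ with respect to $(X_b,\D_b)$ takes finitely many values, all positive. Fix a rational $c>0$ smaller than these values and than $(q-1)/m$. Put $\varepsilon=c/\rk\E_m$. By Kodaira's lemma, $\varepsilon\lambda\sim_\Q H+E$ with $H$ ample and $E$ effective. Set $B^\circ=B_{\mathrm{klt}}\setminus\Supp E$.

Let $C\subset\P(\E_q)$ be an irreducible curve through a point $x\in\pi^{-1}(B^\circ)$, and let $T$ be its normalization. The family pulled back to $T$ satisfies the hypotheses of Theorem~\ref{thm:slope}, and $\xi|_T$ is a quotient of its $q$-th Hodge bundle. Therefore
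\[
\xi\cdot C\geq\varepsilon\,\pi^*\lambda\cdot C\geq\pi^*H\cdot C.
\]
Choose $k>0$ with $k(\xi+\pi^*H)$ very ample. Then
\[
2k\,\xi\cdot C\geq k(\xi+\pi^*H)\cdot C\geq\mult_xC,
\]
and the first implication of Theorem~\ref{thm:local} applies.
\end{proof}

\begin{theorem}[Bigness]\label{thm:big}
If some fiber is klt and $f$ has maximal variation, then $\E_q$, $\det\E_q$ and $\E_{2q}$ are big.
\end{theorem}

\begin{proof}
Fix a closed point $b\in B^\circ$ and an ample Cartier divisor $H$ on $B$. Apply Proposition~\ref{prop:open} and the second implication of Theorem~\ref{thm:local}, with $G=\xi+\pi^*H$. After replacing $H$ by a multiple, we find $k>0$ such that $|k\xi-\pi^*H|$ has no base point on $\pi^{-1}(b)$.

Let $F$ be the fiber of $\E_q$ at $b$, and let $W\subset\Sym^kF$ be the image of $H^0(B,\Sym^k\E_q\otimes\O_B(-H))$. The forms in $W$ have no common zero on $\P(F)$. By the Nullstellensatz, there is $d$ such that $W\cdot\Sym^eF=\Sym^{e+k}F$ for all $e\geq d$. Choose $l>0$ such that $\Sym^d\E_q\otimes\O_B(lH)$ is globally generated. Multiplying $l+1$ times by $W$, we see that
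\[
\Sym^{d+(l+1)k}\E_q\otimes\O_B(-H)
\]
is generated by global sections at $b$. Thus $\E_q$ is big.

The determinant of the displayed bundle has a non-zero section, so $\det\E_q$ is big. Finally, $\E_{2q}\neq0$, because the square of a non-zero section on the reduced scheme $X$ is non-zero. So the first assertion applies to $2q$.
\end{proof}

\begin{theorem}[Ampleness]\label{thm:ample}
If every fiber is klt and is isomorphic, as a pair, to only finitely many fibers, then $\E_q$ and $\det\E_q$ are ample.
\end{theorem}

\begin{proof}
Let $V\subset\P(\E_q)$ be an irreducible subvariety. By the Nakai--Moishezon criterion, the ampleness of $\E_q$ follows once we show that $\xi^{\dim V}\cdot V>0$. This is clear if $\pi(V)$ is a point. Otherwise, let $B'$ be the normalization of $\pi(V)$. The family over $B'$ has klt fibers, and it has maximal variation because $B'\to B$ is finite. The birational transform of $V$ in $\P(\E_q)\times_BB'$ dominates $B'$. So Proposition~\ref{prop:open}, applied over $B'$, gives the inequality. Hence $\E_q$ is ample, and so is its determinant \cite[Corollary 6.1.16]{Laz04}.
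\end{proof}

\end{document}
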